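\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,geometry,tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tm}{\operatorname{t}}
\newcommand{\bo}{\bm{o}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\meas}{\frac{\dd^dk\,\dd\theta}{(2\pi)^{d+1}}}

\title{A short proof of the infrared bound for nearest-neighbor oriented percolation on the BCC lattice above $8+1$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

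\begin{document}
\maketitle

\begin{abstract}
\noindent
Chen, Handa and Kamijima proved, with computer assistance, that nearest-neighbor oriented percolation on the body-centered cubic (BCC) lattice obeys the infrared bound in all spatial dimensions $d\ge9$. We give a short proof of their theorem, with the explicit constant $20/9$, that can be checked by hand. We expand the two-point function along lexicographically minimal occupied paths and control the expansion by its second moment in time. A single diagram then bounds all the coefficients and also serves as the only bootstrap function.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Oriented percolation goes back to Broadbent and Hammersley~\cite{bh57}. Following Obukhov~\cite{o80}, one expects its critical exponents to take their mean-field values above $4+1$ dimensions. The usual route to this conclusion is through an infrared bound on the two-point function and the triangle condition~\cite{an84,ba91}. Nguyen and Yang~\cite{ny93} carried it out by means of the lace expansion~\cite{bs85,hs90}, for sufficiently spread-out models in $d>4$ and for the nearest-neighbor model with $d$ large and unspecified.

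Handa, Kamijima and Sakai~\cite{hks20} brought the BCC lattice into lace-expansion analysis, because its random-walk quantities are small and easy to evaluate. On this lattice Chen, Handa and Kamijima~\cite{chk} obtained the infrared bound for oriented percolation in every dimension $d\ge9$ (see also~\cite{k21}). Theirs is the only earlier proof that we know of. It takes the lace expansion from the literature, estimates its first three coefficients separately, and runs a bootstrap on three functions. It involves families of bubbles, triangles and weighted bubbles, and the constants are found and checked by computer.

Simpler approaches exist for other models. Bolthausen, van der Hofstad and Kozma~\cite{bhk18} and Slade~\cite{s22} gave short convergence proofs for the lace expansion of weakly self-avoiding walk. Duminil-Copin, Markar, Panis and Slade~\cite{dmps} avoid the expansion for a range of spread-out or weakly interacting models, and Blanc-Renaudie~\cite{br26} reduces mean-field behavior of ordinary percolation to a finite computation. These works do not yield the theorem of~\cite{chk}.

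In this paper we reprove that theorem, including the derivation of the expansion. Two ideas make the proof short.
\begin{itemize}
\item We represent each connection by its lexicographically minimal occupied path. The resulting expansion involves no pivotal bonds, and each coefficient is bounded by one ladder diagram (Section~\ref{sec:expansion}).
\item We bound the variation of the transformed coefficients, in space and time together, by their second moment in time (Lemma~\ref{lem:moment}). This removes the weighted bubbles and the bootstrap function that controls them. It also covers the points where $\hat D(k)=-1$, which need a separate argument in~\cite{chk}.
\end{itemize}

\subsection{Model}

Let $\mathscr N^d=\{-1,1\}^d$. The BCC lattice $\mathbb L^d$ consists of the points of $\mathbb Z^d$ that can be reached from the origin $o$ by steps in $\mathscr N^d$. Let $D$ be the uniform distribution on $\mathscr N^d$, so that
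\[
\hat D(k)=\sum_xD(x)\e^{\ii k\cdot x}=\prod_{j=1}^d\cos k_j,
\qquad k\in\mathbb T^d=[-\pi,\pi]^d .
\]
Points of space-time $\mathbb L^d\times\mathbb Z_+$ are written $\bx=(x,t)$, with $\tm(\bx)=t$ and $\bo=(o,0)$. The bonds are the pairs $((x,t),(x+y,t+1))$ with $y\in\mathscr N^d$, and $y$ is called the step of the bond. For $p\in[0,2^d]$, bonds are occupied independently with probability $p2^{-d}$. A path is a sequence of consecutive bonds, possibly of length zero, and it is occupied if all its bonds are. We write $\bx\to\by$ if some occupied path leads from $\bx$ to $\by$, and we set
\[
\varphi_p(\bx)=\mathbb P_p(\bo\to\bx),\qquad q_p(x,t)=pD(x)\delta_{t,1}.
\]

Functions on space-time are extended by zero to $\mathbb Z^{d+1}$. We denote convolution on $\mathbb Z^{d+1}$ by $\star$, its unit by $\delta$, and convolution on $\mathbb Z^d$ by $*$. The Fourier--Laplace transform is
\[
\hat f(k,z)=\sum_{(x,t)}f(x,t)\e^{\ii k\cdot x}z^t .
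\]
Let $p_{\mathrm c}=\sup\{p:\hat\varphi_p(0,1)<\infty\}$, and let $m_p$ be the radius of convergence of $\hat\varphi_p(0,\cdot)$.

The one result on percolation that we use without proof is the BK inequality~\cite{bk85}: the probability that there are pairwise bond-disjoint occupied paths from $\ba_i$ to $\bb_i$, $i=1,\dots,n$, is at most $\prod_i\varphi_p(\bb_i-\ba_i)$. We also use the following bound, obtained by summing over the first bond of a connection:
\begin{equation}\label{eq:first-bond}
\varphi_p\le\delta+q_p\star\varphi_p .
\end{equation}

\subsection{Main result}

\begin{theorem}[Infrared bound]\label{thm:main}
Let $d\ge9$. For all $p\in[0,p_{\mathrm c})$, $k\in\mathbb T^d$ and $z\in\mathbb C$ with $|z|\in[1,m_p)$,
\[
|\hat\varphi_p(k,z)|\le\frac{20/9}{|1-\e^{\ii\arg z}\hat D(k)|}.
\]
\end{theorem}

This is \cite[Theorem~1.1]{chk} with $K=20/9$. The triangle condition and the exponents $\beta=\gamma=1$, $\delta=2$ follow from it as in~\cite{ny93,ba91,chk}.

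\subsection{Remark}

\begin{enumerate}
\item[(i)] The chains of Definition~\ref{def:chain} are those of Anick~\cite{a86}, applied to the random set of non-minimal paths. The cancellation in Proposition~\ref{prop:expansion} is the known inversion formula for words with forbidden factors; see~\cite{gj79,dk10,g20}. Chains play the role of the laces of~\cite{bs85}. Choosing the first occupied path in a fixed order is an old device in percolation, and an ordering of bonds is used for the lowest coefficients in \cite[Appendix~B]{chk}. We have not seen these ingredients combined into an expansion for oriented percolation.

\item[(ii)] Lemma~\ref{lem:moment} is a complex-valued, averaged relative of the inequality $1-\cos\sum_{j\le J}t_j\le J\sum_{j\le J}(1-\cos t_j)$ of \cite[Lemma~2.13]{fh17}. The continuity argument, the iterated summation of a ladder diagram, and the subtraction of the value at $k=0$ in Section~\ref{sec:fourier} are standard in lace-expansion analysis~\cite{s06}.

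\item[(iii)] The price of the second moment in time is a diagram with five lines, whose random-walk value is finite only for $d>8$. The argument therefore gives exactly the range of~\cite{chk} and no lower dimension. We do not recover the numerical bounds on $p_{\mathrm c}$ obtained there as a by-product.
\end{enumerate}

\subsection{Proof of the main result}

Call $(p,m)$ \emph{admissible} if $m\ge1$ and $\hat\varphi_p(0,m)<\infty$. Throughout the paper we abbreviate
\begin{equation}\label{eq:abbr}
\lambda=pm,\qquad z=m\e^{\ii\theta},\qquad w=\e^{\ii\theta}\hat D(k),
\end{equation}
so that $\hat q_p(k,z)=\lambda w$ and $|w|\le1$. We write $\vee$ and $\wedge$ for maximum and minimum. For admissible $(p,m)$, the bootstrap function is
\begin{equation}\label{eq:g}
g(p,m)=\int_{\mathbb T^{d+1}}|\hat q_p(k,z)|^2\,|\hat\varphi_p(k,z)|^5\,\meas .
\end{equation}

\begin{proposition}[Continuity and initial condition]\label{prop:continuity}
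If $(p_0,m)$ is admissible, then so is $(p,m)$ for every $p\le p_0$. The function $g(\cdot,m)$ is continuous on $[0,p_0]$, and $g(0,m)=0$.
\end{proposition}

\begin{proof}
Each $\varphi_p(\bx)$ is a polynomial in $p$, and $\varphi_p\le\varphi_{p_0}$. Hence $|\hat\varphi_p(k,z)|\le\hat\varphi_{p_0}(0,m)<\infty$. Dominated convergence gives the continuity in $p$, first of $\hat\varphi_p(k,z)$ and then of $g(p,m)$. Finally, $q_0=0$.
\end{proof}

\begin{proposition}[Bootstrap argument]\label{prop:bootstrap}
Let $d\ge9$, let $(p,m)$ be admissible, and suppose that $g(p,m)\le1/22$. Then $g(p,m)\le1/23$, and for all $k$ and $\theta$,
\begin{equation}\label{eq:massive}
|\hat\varphi_p(k,z)|\le\frac{10/9}{|(\lambda\vee1)-\lambda w|}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m=|z|$. Since $1\le m<m_p$, the pair $(p,m)$ is admissible. On $[0,p]$, the function $g(\cdot,m)$ is continuous, starts at $0$, and takes no value in $(1/23,1/22]$. Thus $g(p,m)\le1/23$, and \eqref{eq:massive} holds. With $\mu=\lambda\wedge1$, we have
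\[
|1-w|\le|1-\mu w|+(1-\mu)\le2|1-\mu w|\le2|(\lambda\vee1)-\lambda w|,
\]
which gives the theorem.
\end{proof}

It remains to prove Proposition~\ref{prop:bootstrap}. In Section~\ref{sec:expansion} we derive the expansion and bound its coefficients by $g$. In Section~\ref{sec:fourier} we deduce a bound on $\hat\varphi_p$. In Section~\ref{sec:rw} we estimate one random-walk integral, and in Section~\ref{sec:complete} we combine these bounds.

\section{Diagrammatic bounds on the expansion coefficients}\label{sec:expansion}

\subsection{Derivation of the expansion}

Fix a total order on $\mathscr N^d$, and order the paths with given endpoints lexicographically by their steps. In a given bond configuration, call an occupied path \emph{minimal} if it precedes all other occupied paths with the same endpoints. Occupied paths of length $0$ or $1$ are minimal, and the following properties hold.
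\begin{enumerate}
\item[(M1)] If $\bx\to\by$, there is exactly one minimal path from $\bx$ to $\by$.
\item[(M2)] Every subpath of a minimal path is minimal.
\end{enumerate}
For (M2), note that replacing a subpath by a smaller one makes the whole path smaller. For a path $\omega$, we write $\omega_t$ for its vertex at time $t$ and $\omega[s,t]$ for its subpath between times $s$ and $t$.

\begin{definition}\label{def:chain}
An occupied path $\omega$ starting at $\bo$ is an \emph{$N$-chain} if there are times $0=t_0<t_1<\dots<t_N$, with $t_N$ the length of $\omega$ and with $t_1=1$ if $N\ge1$, such that
\begin{enumerate}
\item[(C1)] $\omega[t_{j-1},t_j]$ is minimal, for $1\le j\le N$;
\item[(C2)] $t_{j+1}$ is the smallest $t$ for which $\omega[t_{j-1},t]$ is not minimal, for $1\le j\le N-1$.
\end{enumerate}
\end{definition}

Let $\pi_p^{(N)}(\bx)$ be the expected number of $N$-chains ending at $\bx$. Then $\pi_p^{(0)}=\delta$ and $\pi_p^{(1)}=q_p$. Since $\pi_p^{(N)}(x,t)=0$ for $N>t$, the sum
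\[
\Pi_p(\bx)=\sum_{N\ge2}(-1)^N\pi_p^{(N)}(\bx)
\]
has only finitely many nonzero terms.

\begin{proposition}[Expansion]\label{prop:expansion}
For every $p$,
\begin{equation}\label{eq:expansion}
(\delta-q_p+\Pi_p)\star\varphi_p=\delta .
\end{equation}
Moreover, $\Pi_p(x,t)$ is invariant under sign changes of the coordinates of $x$.
\end{proposition}

\begin{proof}
The identity is clear at time $0$. Let $\bx=(x,n)$ with $n\ge1$, fix a configuration, and let $\omega$ be an occupied path from $\bo$ to $\bx$. Condition (C2) determines the times of a chain recursively, and a chain stopped at time $t_j$ is a $j$-chain. So there are times $0=t_0<t_1<\dots<t_M\le n$, with $M\ge1$, such that the chains among the initial subpaths of $\omega$ are exactly the $N$-chains $\omega[0,t_N]$, $0\le N\le M$. Let $I_N$ be the indicator that $\omega[t_N,n]$ is minimal.

If $N\le M-2$, then $\omega[t_N,t_{N+2}]$ is not minimal, so $I_N=0$ by (M2). Also $I_{M-1}\le I_M$ by (M2). Suppose that $I_{M-1}=0$ and $I_M=1$, and let $t\le n$ be the smallest time for which $\omega[t_{M-1},t]$ is not minimal. Then $t>t_M$ by (C1), and $\omega[t_M,t]$ is minimal by (M2). Thus $\omega[0,t]$ is an $(M+1)$-chain, a contradiction. Hence $I_{M-1}=I_M$, and $\sum_{N=0}^M(-1)^NI_N=0$.

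Summing this over $\omega$ and using (M1), we get
\[
\sum_{N\ge0}(-1)^N\sum_{\by}\#\{\text{$N$-chains ending at $\by$}\}\;\mathbf 1_{\{\by\to\bx\}}=0 .
\]
The number of chains depends only on the bonds before time $\tm(\by)$, and the indicator only on the bonds after that time. Taking expectations therefore gives \eqref{eq:expansion} at $\bx$.

Finally, \eqref{eq:expansion} determines $\Pi_p(\cdot,t)$ from $q_p$ and $\varphi_p$ by recursion in $t$. So $\Pi_p$ inherits their invariance under sign changes.
\end{proof}

\subsection{Diagrammatic bounds}

Write $\psi_p=q_p\star\varphi_p$. This function vanishes at times $t\le0$, and by \eqref{eq:first-bond} it dominates $\varphi_p$ at times $t\ge1$.

\begin{lemma}\label{lem:ladder}
For $N\ge2$,
\begin{equation}\label{eq:ladder}
\pi_p^{(N)}(\bx)\le\sum q_p(\bu_1)\prod_{j=2}^N\varphi_p(\bv_j-\bu_{j-1})\,\psi_p(\bu_j-\bv_j)\,\psi_p(\bu_j-\bv_{j-1}),
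\end{equation}
where $\bv_1=\bo$, $\bu_N=\bx$, and the sum is over $\bu_1,\dots,\bu_{N-1}$ and $\bv_2,\dots,\bv_N$.
\end{lemma}

\begin{lemma}\label{lem:second-moment}
Let $(p,m)$ be admissible, and suppose that $g=g(p,m)<1/2$. Then
\[
\sum_{(x,t)}t^2m^t|\Pi_p(x,t)|\le\lambda\,\frac{2g}{1-2g}.
\]
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[thick] (0,0)--(10,0);
\draw (0,0) to[bend left=55] node[above] {$\gamma_1$} (4,0);
\draw (2.4,0) to[bend right=55] node[below] {$\gamma_2$} (7,0);
\draw (5.4,0) to[bend left=55] node[above] {$\gamma_3$} (10,0);
\foreach \s in {0,1,2.4,4,5.4,7,10} {\fill (\s,0) circle (1.7pt);}
\node[below] at (-0.2,0) {$\bo=\bv_1$};
\node[below] at (1,0) {$\bu_1$};
\node[above] at (2.4,0) {$\bv_2$};
\node[below] at (4,0) {$\bu_2$};
\node[below] at (5.4,0) {$\bv_3$};
\node[above] at (7,0) {$\bu_3$};
\node[below] at (10,0) {$\bu_4=\bx$};
\end{tikzpicture}
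\caption{A $4$-chain (thick line) and its three detours. Time runs to the right.}
\label{fig:chain}
\end{figure}

\begin{proof}[Proof of Lemma~\ref{lem:ladder}]
Let $\omega$ be an $N$-chain ending at $\bx$, and put $\bu_j=\omega_{t_j}$. For $1\le j\le N-1$, the path $\omega[t_{j-1},t_{j+1}]$ differs from the minimal path with the same endpoints. Let $\bv_j=\omega_{s_j}$ be the vertex from which the two first take different steps, so $s_j\ge t_{j-1}$. Let $\gamma_j$ be the part of the minimal path from $\bv_j$ to $\bu_{j+1}$ (Figure~\ref{fig:chain}). The first step of $\gamma_j$ is smaller than the step that $\omega$ takes from $\bv_j$. Consequently:
\begin{quote}
$(*)$ If an occupied path begins with the first bond of $\gamma_j$ and ends at $\omega_t$, then $\omega[s_j,t]$ is not minimal. By (M2) and (C2), this forces $t\ge t_{j+1}$.
\end{quote}
We use $(*)$ three times.
\begin{itemize}
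\item The path $\omega[s_j,t_{j+1}]$ is not minimal, whereas $\omega[t_j,t_{j+1}]$ is. Hence $t_{j-1}\le s_j<t_j$, and in particular $\bv_1=\bo$.
\item The path $\gamma_j$ meets $\omega$ only at its endpoints. Its first bond is not in $\omega$, so it shares no bond with $\omega$.
\item For $i<j$, the paths $\gamma_i$ and $\gamma_j$ share no bond. Otherwise we could follow $\gamma_j$ up to and including a common bond, and then follow $\gamma_i$ to $\omega_{t_{i+1}}$, although $t_{i+1}<t_{j+1}$.
\end{itemize}
Put $\bv_N=\bu_{N-1}$. We have shown that the one-bond connection $\bo\to\bu_1$ and the connections
\[
\bu_{j-1}\to\bv_j,\qquad\bv_j\to\bu_j,\qquad\bv_{j-1}\to\bu_j\qquad(2\le j\le N)
\]
occur on pairwise disjoint sets of bonds. Those of the last two types have positive length.

By (C1) and (M1), the configuration and the points $\bu_1,\dots,\bu_N$ determine $\omega$. So the number of $N$-chains ending at $\bx$ is at most the number of choices of the points $\bu_j,\bv_j$ for which these disjoint connections occur. Taking expectations and applying the BK inequality gives \eqref{eq:ladder}.
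\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:second-moment}]
Let $\tau(x,t)=m^t\varphi_p(x,t)$ and $\bar q=mq_p$. Both are summable. A connection of length $t$ can be cut into two independent connections at each of the times $0,\dots,t$. Hence $(t+1)\tau(x,t)\le\tau^{\star2}(x,t)$.

In each term of $(\bar q\star\tau)(x,t)$, the factor $\tau$ has length $t-1$. In each term of $(\bar q\star\tau^{\star2})(x,t)$, the two factors $\tau$ have lengths $r,r'$ with $(r+1)+(r'+1)=t+1$. Therefore
\[
t\,(\bar q\star\tau)\le\bar q\star\tau^{\star2},\qquad(t+1)\,(\bar q\star\tau^{\star2})\le2\,\bar q\star\tau^{\star3}.
\]
If $\tm(\bb)<\tm(\ba)$, then $1+\tm(\bu-\ba)\le\tm(\bu-\bb)$ for every $\bu$, and so
\begin{multline}\label{eq:rung}
\sum_{\bu}\bigl(1+\tm(\bu-\ba)\bigr)^2(\bar q\star\tau^{\star2})(\bu-\ba)\,(\bar q\star\tau)(\bu-\bb)\\
\le2\sum_{\bu}(\bar q\star\tau^{\star3})(\bu-\ba)\,(\bar q\star\tau^{\star2})(\bu-\bb)\le2g .
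\end{multline}
The last inequality follows from Parseval's identity on $\mathbb Z^{d+1}$ and the definition \eqref{eq:g}.

Now multiply \eqref{eq:ladder} by $t^2m^t$, where $t=\tm(\bx)$. In every nonzero term the numbers $\ell_j=\tm(\bu_j-\bu_{j-1})$ are positive, and $t=1+\sum_{j=2}^N\ell_j\le\prod_{j=2}^N(1+\ell_j)$. Distribute $m^t$ along the lines $\bo\to\bu_1\to\bv_2\to\bu_2\to\dots\to\bu_N$. On the other lines use $\psi_p\le\bar q\star\tau$, which holds because $m\ge1$. This gives
\begin{multline*}
\sum_{(x,t)}t^2m^t\pi_p^{(N)}(x,t)\\
\le\sum\bar q(\bu_1)\prod_{j=2}^N(1+\ell_j)^2\,\tau(\bv_j-\bu_{j-1})\,(\bar q\star\tau)(\bu_j-\bv_j)\,(\bar q\star\tau)(\bu_j-\bv_{j-1}),
\end{multline*}
where $\bu_N$ is now summed as well. Perform the sums over $(\bv_j,\bu_j)$ in the order $j=N,N-1,\dots,2$. Each is at most $2g$, by \eqref{eq:rung} with $\ba=\bu_{j-1}$ and $\bb=\bv_{j-1}$; the remaining factors vanish unless $\tm(\bb)<\tm(\ba)$. The final sum over $\bu_1$ equals $\lambda$. Thus the right-hand side is at most $\lambda(2g)^{N-1}$, and we sum over $N\ge2$.
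\end{proof}

\section{Diagrammatic bound on the two-point function}\label{sec:fourier}

We keep the notation \eqref{eq:abbr}. In this section $(p,m)$ is admissible and $g=g(p,m)<1/4$. We put
\[
\varepsilon=\frac{2g}{1-2g}<1 .
\]
By Lemma~\ref{lem:second-moment}, the series $\hat\Pi_p(k,z)$ converges absolutely.

\begin{lemma}\label{lem:two-point}
For all $k$ and $\theta$,
\[
|\hat\varphi_p(k,z)|\le\frac{1}{(1-\varepsilon)\,|(\lambda\vee1)-\lambda w|}.
\]
\end{lemma}

The proof rests on the following estimate.

\begin{lemma}\label{lem:moment}
For all $k$ and $\theta$,
\[
|\hat\Pi_p(0,m)-\hat\Pi_p(k,z)|\le|1-w|\sum_{(x,t)}t^2m^t|\Pi_p(x,t)| .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:two-point}]
Let $\chi=\hat\varphi_p(0,m)$. Transforming \eqref{eq:expansion} gives $\hat\varphi_p(k,z)^{-1}=1-\lambda w+\hat\Pi_p(k,z)$. Subtracting the same identity at $(0,m)$, we obtain
\[
\hat\varphi_p(k,z)^{-1}=\chi^{-1}+\lambda(1-w)+\hat\Pi_p(k,z)-\hat\Pi_p(0,m).
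\]
By Lemmas~\ref{lem:second-moment} and~\ref{lem:moment}, the difference of the last two terms has modulus at most $\varepsilon\lambda|1-w|$.

Since $\operatorname{Re}(1-w)\ge0$, the function $r\mapsto|r+\lambda(1-w)|$ is nondecreasing on $[0,\infty)$. Also, \eqref{eq:first-bond} gives $\chi\le1+\lambda\chi$, so $\chi^{-1}\ge(1-\lambda)\vee0$. Comparing $r=\chi^{-1}$ first with $r=0$ and then with $r=(1-\lambda)\vee0$, we conclude that
\[
|\hat\varphi_p(k,z)|^{-1}\ge(1-\varepsilon)\,|\chi^{-1}+\lambda(1-w)|\ge(1-\varepsilon)\,|(\lambda\vee1)-\lambda w| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
Let $\sigma$ change the signs of the $d$ spatial coordinates uniformly at random, and let $E$ denote expectation over $\sigma$. By the invariance in Proposition~\ref{prop:expansion},
\[
\hat\Pi_p(0,m)-\hat\Pi_p(k,z)=\sum_{(x,t)}m^t\,\Pi_p(x,t)\,E\bigl[1-\e^{\ii(\theta t+k\cdot\sigma x)}\bigr].
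\]
It suffices to bound the modulus of the expectation by $t^2|1-w|$ when $\Pi_p(x,t)\ne0$.

In that case $x=y_1+\dots+y_t$ for some steps $y_j\in\mathscr N^d$. Put $a_j=\e^{\ii(\theta+k\cdot\sigma y_j)}$. Each $\sigma y_j$ is uniform on $\mathscr N^d$, so
\[
E[a_j]=w,\qquad E\bigl[|1-a_j|^2\bigr]=2\operatorname{Re}(1-w)\le2|1-w| .
\]
By telescoping,
\[
1-a_1\cdots a_t=\sum_{j=1}^t(1-a_j)-\sum_{j=2}^t(1-a_j)(1-a_1\cdots a_{j-1}),
\]
and $|1-a_1\cdots a_{j-1}|\le\sum_{i<j}|1-a_i|$. Taking expectations and applying the Cauchy--Schwarz inequality to each pair $i<j$, we get
\[
\bigl|E[1-a_1\cdots a_t]\bigr|\le t\,|1-w|+\binom t2\,2|1-w|=t^2|1-w| .\qedhere
\]
\end{proof}

\section{A bound in terms of random-walk quantities}\label{sec:rw}

\begin{lemma}\label{lem:rw}
For $d\ge9$ and $\lambda\ge0$,
\[
\int_{\mathbb T^{d+1}}\frac{\lambda^2\hat D(k)^2}{|(\lambda\vee1)-\lambda w|^5}\,\meas\le\sum_{n\ge1}n^3D^{*2n}(o)<\frac1{46}.
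\]
\end{lemma}

\begin{proof}
With $\mu=\lambda\wedge1$, the integrand is at most $\hat D(k)^2|1-\mu w|^{-5}$. For $|\zeta|<1$ we have $(1-\zeta)^{-5/2}=\sum_{n\ge0}c_n\zeta^n$, where, by Bernoulli's inequality,
\[
c_n=\prod_{j=1}^n\Bigl(1+\frac3{2j}\Bigr)\le\prod_{j=1}^n\Bigl(1+\frac1j\Bigr)^{3/2}=(n+1)^{3/2}.
\]
For almost every $k$ we have $|\hat D(k)|<1$, and then Parseval's identity in $\theta$ gives
\[
\int_{-\pi}^{\pi}\frac{\hat D(k)^2}{|1-\mu w|^5}\,\frac{\dd\theta}{2\pi}
=\sum_{n\ge0}c_n^2\mu^{2n}\hat D(k)^{2n+2}\le\sum_{n\ge1}n^3\hat D(k)^{2n}.
\]
Integrating over $k$ proves the first inequality.

The coordinates of the random walk are independent simple random walks on $\mathbb Z$. By Wallis' inequality $\binom{2n}n4^{-n}\le(\pi n)^{-1/2}$ and $\pi>3$,
\[
D^{*2n}(o)=\left(\binom{2n}n4^{-n}\right)^d\le(3n)^{-9/2}.
\]
Since $\sum_{n\ge1}n^{-3/2}\le1+\int_1^\infty s^{-3/2}\,\dd s=3$, the sum in the lemma is at most $3^{-7/2}$. Finally, $3^7=2187>2116=46^2$.
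\end{proof}

\section{Completing the bootstrap argument}\label{sec:complete}

\begin{proof}[Proof of Proposition~\ref{prop:bootstrap}]
If $g(p,m)\le1/22$, then $\varepsilon\le1/10$, and Lemma~\ref{lem:two-point} gives \eqref{eq:massive}. Substituting \eqref{eq:massive} into \eqref{eq:g} and applying Lemma~\ref{lem:rw}, we obtain
\[
g(p,m)\le\Bigl(\frac{10}9\Bigr)^5\frac1{46}<\frac2{46}=\frac1{23}.\qedhere
\]
\end{proof}

\end{document}
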